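# On the Maximum Coverage of Gaussian Networks with Many Relays

Claude

*Autonomous unpublished manuscript*

*Abstract*—We study how much of the plane $N$ cooperating relays can cover at a fixed rate, optimizing over all placements and all coding schemes. In the standard model with path loss exponent $2\le\alpha<4$, the number of relays needed for a large region is asymptotically the Riesz capacity of the region, and every efficient placement follows its equilibrium measure. We obtain the maximum area with its exact leading constant for $\alpha\le4$; above $4$ it is linear in $N$. Decode and forward (DF) asymptotically minimizes the number of relays for $2<\alpha<4$, but not for $\alpha=2$. With line-of-sight phases and an unknown destination, the maximum area is of order $N^{4/\alpha-1/3}$ for $\alpha<3$ and linear for $\alpha>3$. With phase fading, it is asymptotic to $\pi N\ln N$ at $\alpha=2$ and linear above. The critical exponent for superlinear coverage is therefore $4$, $3$ or $2$, according to what the transmitters know about the phases.

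## I. INTRODUCTION

The basic strategies for the relay channel, DF and compress and forward (CF), are due to Cover and El Gamal [2], and were developed for networks in [3], [4]. Aggarwal, Bennatan and Calderbank [1] proposed judging them by *coverage*: the rate is fixed, the relay is placed in advance, and one asks which destinations can be served. They treated one relay, and left open the placement of several relays and the benefit of cooperation among them. This paper answers both questions when the number of relays is large.

An example shows what is at stake. Let $\alpha=2$, and let a single relay have range $1$. For one DF relay, [1] found that the best location is next to the source. If $N$ relays are placed there, their amplitudes add and they cover a disc of radius about $N$. Suppose instead that they are spread over a disc of radius $L$, with density proportional to $(1-|x|^2/L^2)^{-1/2}$. The total amplitude is then about $\pi N/(2L)$ throughout the disc, which suggests an area larger by a factor $\pi^2/4$. However, neighboring relays are now typically of order $\sqrt N$ apart, and all of them must first learn the message. We show that the factor $\pi^2/4$ is achievable, that no scheme improves on it, and that DF alone cannot cover this disc.

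Our results on the maximum area are as follows, with $\kappa_\alpha=\frac{\pi\alpha/4}{\sin(\pi\alpha/4)}$.

| Model | Critical $\alpha$ | Below | At | Above |
|---|---|---|---|---|
| In-phase, as in [1] | $4$ | $\sim\pi(\kappa_\alpha N)^{4/\alpha}$ | $\sim\pi N\ln N$ | $\Theta(N)$ |
| Line of sight, destination unknown | $3$ | $\Theta(N^{4/\alpha-1/3})$ | $N^{1+o(1)}$ | $\Theta(N)$ |
| Phase fading | $2$ | | $\sim\pi N\ln N$ | $\Theta(N)$ |

They relate to earlier work in the following ways.

1) Coverage by cooperating DF relays was studied in [5], and DF relay placement on a line in [6]. Path loss thresholds for cooperative broadcast among random nodes appear in [7]. Our converses hold for every placement and every relay operation.

2) Maximizing the minimum of a sum of potentials is the *polarization* problem. Its asymptotics, including the constant $\pi$ in the logarithmic case, are known from work of Ohtsuka, Erdélyi–Saff and Borodachov–Bosuwan; see [10]. The sharp level-set bound for Riesz potentials appears in [11]. In those problems the sources need not communicate. We show that their optimal values are attained by a causal, noisy network with one source, and we determine when DF attains them.

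3) Elongated beamforming clusters were used in [8], [9], and [9] bounds the broadcast rate of a random network by a matrix norm. For arbitrary placements we use the Carleson–Sjölin theorem [14]. The matching array is the Knapp example of Fourier restriction theory.

Sec. II gives the definitions. Sec. III treats a prescribed region and the optimality of DF, and Sec. IV treats the maximum area. Sec. V considers the other two channel models, and Sec. VI concludes. All proofs are in the appendices.

## II. BACKGROUND AND DEFINITIONS

### A. The Channel Model

A *deployment* consists of a source at $a_0=0$ and full-duplex relays at distinct points $a_1,\dots,a_N\in\mathbb R^2$, with all nodes at least $\delta$ apart. A destination at $x$ is regarded as node $N+1$ and does not transmit. Node $j$ receives
$$Y_j=\sum_{i\le N,\ i\ne j}h_{ij}X_i+Z_j,\qquad h_{ij}=e^{\iota\varphi_{ij}}|a_i-a_j|^{-s},\qquad s=\alpha/2\ge1,$$
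where $\iota=\sqrt{-1}$ and the noises are i.i.d. $\mathcal{CN}(0,1)$. The expected average power is at most $P_1$ at the source and $P_2$ at each relay. Until Sec. V we use the *in-phase* model of [1], in which $\varphi_{ij}=0$.

Fix a rate $R>0$ and let $\gamma=2^R-1$. Our unit of length is $(P_2/\gamma)^{1/\alpha}$, the range of one relay, so that $P_2=\gamma$. Put
$$w_0=\sqrt{P_1/P_2},\qquad w_1=\dots=w_N=1,\qquad b=\tfrac12\min(1,w_0^{1/s}).$$
We assume $0\le\delta\le b$, so that nodes may be placed within range of one another. Constants $c,C>0$ may depend on the fixed parameters, but not on $N$ or the deployment.

### B. Codes and Achievable Strategies

A *scheme* is a sequence of source encoders and strictly causal relay encoders, of rate at least $R$ and increasing block length. It *covers* $x$ if some sequence of decoders at $x$ has vanishing error probability. Node locations count as covered.

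By DF we mean the Gaussian multihop strategy of [4], [3]. The participating relays are numbered in decoding order. With independent $\mathcal{CN}(0,1)$ *layers* $S_1,\dots,S_{N+1}$, node $i$ sends
$$X_i=\sqrt\gamma\sum_{l>i}c_{il}S_l,\qquad \sum_l|c_{il}|^2\le w_i^2 .$$
Define
$$\Gamma_j=\sum_{l\le j}\Big|\sum_{i<l}h_{ij}c_{il}\Big|^2,\qquad 1\le j\le N+1. \tag{1}$$
DF supports every rate below $\min_j\log_2(1+\gamma\Gamma_j)$, as recalled in Appendix A. The *DF coverage region* is the set of $x$ for which some subset of the relays, order and coefficients give $\Gamma_j\ge1$ for all $j$.

### C. Coverage

*Definition 1:* The *coverage region* of a deployment is the set of points covered by some scheme. $A_N$ is the supremum of its area (outer measure) over deployments with at most $N$ relays. $N(E)$ is the least number of relays whose coverage region can contain $E$, and $N_{\rm DF}(E)$ is the same quantity for DF.

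For $s<2$, the potential of a measure $\nu$ is $U^\nu(x)=\int|x-y|^{-s}d\nu(y)$. For compact $E$, let
$$W(E)=\min_\mu\int U^\mu\,d\mu,\qquad \operatorname{cap}(E)=1/W(E),$$
where $\mu$ ranges over probability measures on $E$. We call $\operatorname{cap}(E)$ the *Riesz capacity*. When it is positive, the minimizer is unique and is called the *equilibrium measure* $\mu_E$.

## III. COVERING A PRESCRIBED REGION

Throughout this section, $2\le\alpha<4$ and $\Omega$ is any compact set with $\operatorname{cap}(\Omega)>0$. We wish to cover its dilate $L\Omega$ as $L\to\infty$.

*Theorem 1:*

1) The required number of relays is
$$N(L\Omega)=(1+o(1))\operatorname{cap}(\Omega)\,L^{\alpha/2}. \tag{2}$$
This number suffices even if a single scheme must cover all of $L\Omega$.

2) For any deployments that cover $L\Omega$ with $N=(1+o(1))N(L\Omega)$ relays, the measures $\frac1N\sum_{i\ge1}\delta_{a_i/L}$ converge weakly to $\mu_\Omega$.

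The proof is in Appendix B. For $\alpha=2$, the number of relays is the electrostatic capacitance of a flat plate shaped like the region, and the relays must be distributed like the charge on that plate. The position of the source relative to the region has no effect at first order.

*Theorem 2:*

1) If $2<\alpha<4$, then $N_{\rm DF}(L\Omega)/N(L\Omega)\to1$.

2) If $\alpha=2$, then $\liminf_{L\to\infty}N_{\rm DF}(L\Omega)/N(L\Omega)>1$.

Part 1 is proved in Appendix B and Part 2 in Appendix C. Optimal coverage requires almost all relays to send almost the same signal. In free space, this leaves DF too little power to carry new messages across the region. Our optimal scheme for $\alpha=2$ lets a vanishing fraction of the relays amplify without decoding.

## IV. THE MAXIMUM COVERAGE AREA

*Theorem 3:* As $N\to\infty$,
$$A_N=\begin{cases}(1+o(1))\,\pi(\kappa_\alpha N)^{4/\alpha},&2\le\alpha<4,\\ (1+o(1))\,\pi N\ln N,&\alpha=4,\\ \Theta(N),&\alpha>4.\end{cases}$$
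In each case a single scheme attains the stated area. For $\alpha<4$, the bound $A_N\le\pi(\kappa_\alpha(N+w_0))^{4/\alpha}$ holds for every $N$.

The proof is in Appendix D. For $\alpha<4$ the optimum is attained by a disc of radius $L\sim(\kappa_\alpha N)^{2/\alpha}$, with limiting relay density proportional to $(1-|x|^2/L^2)^{\alpha/4-1}$. Compared with keeping the relays at the source, the area increases by $\kappa_\alpha^{4/\alpha}$. This factor is about $2.47$ at $\alpha=2$, $4.98$ at $\alpha=3$, and $9.9$ at the value $\alpha=3.52$ used in [1].

*Remark 1:* A scheme with uncorrelated node inputs, such as CF with independent codebooks, covers at most $(1+o(1))\pi N\ln N$ at $\alpha=2$ and $O(N)$ at $\alpha>2$. This is also shown in Appendix D.

## V. ADDITIONAL CHANNEL MODELS

### A. Line-of-Sight Phases

Let $\varphi_{ij}=k|a_i-a_j|$ for a fixed wave number $k>0$, and assume $\delta>0$. Signals aligned at one point need not be aligned at another, so it now matters whether the network knows where the destination is.

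*Definition 2:* $B_{N,T}$ is the supremum of the area covered by the union of $T$ schemes, on one deployment with at most $N$ relays.

Thus $T=1$ describes an unknown destination, and general $T$ describes $\log_2T$ bits of information about its location.

*Theorem 4:* In the line-of-sight model the following hold for large $N$.

1) If $2\le\alpha<3$, $1\le T\le N^{3/\alpha-1}$ and $\epsilon>0$, then
$$c\,N^{4/\alpha-1/3}\,T^{2/3}\le B_{N,T}\le C_\epsilon\,N^{4/\alpha-1/3}\,T^{2/3+\epsilon},$$
with constants independent of $T$. In particular, $B_{N,1}=\Theta(N^{4/\alpha-1/3})$.

2) If $\alpha=3$, then $cN\le B_{N,1}\le CN\ln^2N$. If $\alpha>3$, then $B_{N,1}=\Theta(N)$.

3) $A_N$ has the same order as in Theorem 3.

The proof is in Appendix E. In free space, the area is $\Theta(N^{5/3})$ for an unknown destination and $\Theta(N^2)$ for a known one. To first order, $\frac12\log_2N$ bits of location information are necessary and sufficient to close this gap.

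### B. Phase Fading

Now let the $\varphi_{ij}$ be uniform, independent across links and time, and known only to the respective receivers.

*Theorem 5:* Under phase fading, $A_N=(1+o(1))\pi N\ln N$ if $\alpha=2$, and $A_N=\Theta(N)$ if $\alpha>2$. A single DF scheme attains these values.

The proof is in Appendix D.

## VI. CONCLUSION

The coverage of a large relay network can be determined even though the capacity of the one-relay channel is not known in general. The reason is that the message can be delivered to the relays cheaply, so that only the cut at the destination matters. That cut leads to potential theory when signals arrive in phase, and to Fourier restriction when they do not.

We have not found the leading constants in the linear regimes or in Theorem 4, or the power of the logarithm at $\alpha=3$. The exact loss of DF at $\alpha=2$ also remains open.

## APPENDIX A
## GENERAL EXPRESSIONS AND NOTATION

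### A. The DF Rate

We recall the argument of [4], [3], since we need its timing. In block $t$, layer $l$ carries message $t-l+1$, using a fresh Gaussian codebook. Node $j$ decodes message $u$ at the end of block $u+j-1$, from the blocks $u+l-1$ with $l\le j$.

In block $u+l-1$, the layers above $l$ carry older messages and are subtracted. The layers below $l$ are treated as noise. If $G_l$ is the $l$th term of (1), node $j$ can decode at any rate below
$$\sum_{l\le j}\log_2\Big(1+\frac{\gamma G_l}{1+\gamma\sum_{l'<l}G_{l'}}\Big)=\log_2(1+\gamma\Gamma_j).$$
Fixed coefficients therefore serve all $x$ with $\Gamma_{N+1}>1$ simultaneously, provided $\Gamma_j>1$ at the relays. The condition at relay $j$ can be dropped if it is given each message $u$ by other means before block $u+j$. The argument also applies under phase fading if each layer is sent by only one node.

All our deployments lie on the lattice $b\mathbb Z^2$, in which sites at distance $b$ are *adjacent*. A connected set containing the source can be numbered so that each relay is adjacent to an earlier node. Suppose that this earlier node $i$ puts half its power on layer $i+1$, and that no other node uses this *private layer*. Then
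$$\Gamma_j\ge\tfrac12w_i^2b^{-\alpha}\ge2. \tag{3}$$

### B. The Cut at the Destination

Write $h_i(x)$ for the gain from node $i$ to $x$. The following is a form of the cut-set bound; compare [9].

*Lemma 1:* For every scheme there is a matrix $K\succeq0$, with $K_{ii}\le w_i^2$, such that every covered point $x$ other than a node satisfies
$$\sum_{i,j}K_{ij}h_i(x)\overline{h_j(x)}\ge1 .$$
Under phase fading, only the diagonal terms are present.

*Proof:* Let $K$ be a subsequential limit of $(n\gamma)^{-1}\sum_{t\le n}\mathbb E\,X[t]X[t]^*$, where $n$ is the block length. The destination's noise at time $t$ is independent of the message, the current inputs and the past outputs. Fano's inequality and the Gaussian entropy bound thus give
$$R-o(1)\le\frac1n\sum_t\log_2\mathbb E|Y[t]|^2\le\log_2\Big(\frac1n\sum_t\mathbb E|Y[t]|^2\Big).$$
Now pass to the limit. Under fading, condition the mutual information on the destination's phases. These are independent of the inputs, so the cross terms in $\mathbb E|Y[t]|^2$ vanish. ∎

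Since $|K_{ij}|\le w_iw_j$, every covered point satisfies
$$U(x):=\sum_iw_i|x-a_i|^{-s}\ge1. \tag{4}$$
Under phase fading, or when $K$ is diagonal, it satisfies
$$\sum_iw_i^2|x-a_i|^{-\alpha}\ge1. \tag{5}$$

### C. Facts from Potential Theory

Let $0<s<2$. Facts P1–P4 are in [12, Chs. I–II], and P5 is in [13].

- **P1.** $U^{\mu_E}\le W(E)$ on $\mathbb R^2$, with equality on $E$ outside a set of zero capacity, and hence of zero area.
- **P2.** Capacity is continuous along decreasing sequences of compact sets.
- **P3.** If $\mu$ has finite energy and $U^\mu\le U^\nu$ holds $\mu$-almost everywhere, then it holds everywhere. Finite measures whose potentials agree almost everywhere are equal.
- **P4.** The equilibrium measure of the unit disc has density $\frac s{2\pi}(1-|x|^2)^{s/2-1}$, and its potential is constant on the disc.
- **P5.** Among compact sets of a given area, the disc has the least capacity.

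Evaluating the potential in P4 at the origin shows that the unit disc has
$$W=\frac s2\int_0^1u^{-s/2}(1-u)^{s/2-1}du=\kappa_\alpha. \tag{6}$$

## APPENDIX B
## PROOF OF THEOREM 1

Write $W=W(\Omega)$ and $\mu=\mu_\Omega$.

### A. The Converse

Suppose that (4) holds on a compact set $E$ of positive capacity. Integrating against $\mu_E$ and using P1 gives $1\le\sum_iw_iU^{\mu_E}(a_i)\le(N+w_0)W(E)$. Thus
$$\operatorname{cap}(E)\le N+w_0. \tag{7}$$
Since $\operatorname{cap}(L\Omega)=L^s\operatorname{cap}(\Omega)$, this proves the lower bound in (2).

### B. Delivery Inside a Cluster

Fix an integer $Q\ge2$. A *cluster* is an $m\times m$ block of lattice sites. Its left column and its rows $0,Q,2Q,\dots$, counted from the bottom, are *helpers*. These form a connected set of at most $m^2/Q+2m$ sites. The remaining sites are *radiators*. We may declare further sites, inside or outside clusters, to be helpers.

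*Lemma 2:* Let $s\le2$, and let every cluster have side at least $m_0(Q)$. If the helpers and the source form a connected set, there is a DF scheme with $\Gamma_j\ge2$ at every relay and
$$\Gamma_{N+1}\ge\Big(\sum_{\text{radiators }a}|x-a|^{-s}\Big)^2\quad\text{for all }x .$$

*Proof:* Number the helpers $1,\dots,H$ as in Appendix A, and the radiators after them. The source and helpers $1,\dots,H-1$ put half their power on their private layers, so (3) holds at every helper. Every helper also has $c_{i,H+1}=1/\sqrt2$. Every radiator has $c_{i,N+1}=1$, which gives the bound on $\Gamma_{N+1}$.

It remains to show that $\sum_{\text{helpers }a}|z-a|^{-s}\ge2$ at each radiator $z$, since layer $H+1$ then contributes at least $2$ to (1). Some quadrant with vertex $z$ contains a square sub-block of the cluster of side at least $m/2$. Let $r$ be a power of two with $Q\le r\le m/4$. The sites of this sub-block whose two lattice offsets from $z$ both lie in $[r,2r)$ include at least $r^2/(2Q)$ helpers, all within distance $3r$. They contribute at least $1/(18Q)$ to the sum. These sets are disjoint for different $r$, and their number tends to infinity with $m$. ∎

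### C. Achievability for $\alpha>2$

Fix $\epsilon\in(0,1)$. We first find distinct nonzero points $y_1,\dots,y_J$, weights $p_j>0$ summing to one, and $\tau<\infty$, such that
$$\sum_jp_j\min(\tau,|x-y_j|^{-s})\ge(1-\epsilon)W\qquad(x\in\Omega). \tag{8}$$
By P2, some closed $\eta$-neighborhood $\Omega_\eta$ has $W(\Omega_\eta)>(1-\epsilon)W$. Average its equilibrium measure over translations of length at most $\eta$. The result has bounded density and compact support, and by P1 its potential is at least $W(\Omega_\eta)$ on $\Omega$. Since $s<2$, truncating the kernel at a large $\tau$ changes this potential uniformly little. The truncated kernel is uniformly continuous, so a fine discretization gives (8).

Let $M=(1-\epsilon)^{-2}L^s/W$ and $Q=\lceil2/\epsilon\rceil$. At each $Ly_j$, rounded to the lattice, place a cluster of side $\lceil\sqrt{p_jM/(1-\epsilon)}\rceil$. Its diameter is $O(L^{s/2})=o(L)$. Join its helpers to the source by a lattice path of further helpers. The paths use $O(L)=o(M)$ sites, because $s>1$.

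For large $L$, the clusters are disjoint and cluster $j$ has at least $p_jM$ radiators. By (8) and uniform continuity,
$$\sum_{\text{radiators }a}|x-a|^{-s}\ge ML^{-s}\big((1-\epsilon)W-o(1)\big)=\frac1{1-\epsilon}-o(1) \tag{9}$$
uniformly on $L\Omega$. By Lemma 2, one DF scheme covers $L\Omega$ with $(1+o(1))(1-\epsilon)^{-3}L^s/W$ relays. Since $\epsilon$ is arbitrary, this proves (2) for $\alpha>2$, and also Part 1 of Theorem 2.

### D. Achievability for $\alpha=2$

The paths would now use a fixed fraction of the relays. We keep the clusters and replace the paths by amplify-and-forward links, which have a receive array gain (compare [15]).

Let $\ell=\lceil L^{3/8}\rceil^2$. Place a square *launch array* of $\ell$ helpers adjacent to the source. Call the lower left site of each cluster its *head*, and place a square block of $\ell$ *repeaters* immediately below and to the left of it. This adds $(J+1)\ell=o(L)$ relays.

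Number the launch array first, then the helpers of each cluster starting from its head, and then the radiators. Use the coefficients of Lemma 2, with the repeaters silent during the DF blocks. The proof of that lemma gives $\Gamma_j\ge2$ at every numbered relay except the heads. By (9), $\Gamma_{N+1}\ge1+\epsilon$ on $L\Omega$ for large $L$.

Each head is served in a separate time slot after each DF block, with all uninvolved nodes silent. In one channel use, the launch array sends a common symbol $\sqrt\gamma S$, where $S$ has unit power. Repeater $i$ receives $g_iS+Z_i$, with $c\ell/L\le g_i\le1$. In the next channel use, it forwards this value multiplied by $\sqrt{\gamma/2}$, which meets its power constraint.

The distances $r_i$ from the repeaters to their head satisfy $\sum r_i^{-1}\ge c\sqrt\ell$ and $\sum r_i^{-2}\le C\ln\ell$. The head therefore sees a Gaussian channel with
$$\mathrm{SNR}=\frac{\frac\gamma2\left(\sum g_i/r_i\right)^2}{1+\frac\gamma2\sum r_i^{-2}}\ge\frac{c\,\ell^3}{L^2\ln\ell}\longrightarrow\infty .$$
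The launch array precedes every head in the order, so it knows each message by the time the head needs it.

Run the DF blocks at a fixed rate $R'$ with $R<R'<\log_2(1+\gamma(1+\epsilon))$. The $J$ extra slots take a fraction $O(1/\log\mathrm{SNR})=o(1)$ of the time. The overall rate thus exceeds $R$ for large $L$, which completes the proof of (2).

### E. The Limiting Placement

Let $\nu_L=WL^{-s}\sum_iw_i\delta_{a_i/L}$. Its total mass $|\nu_L|$ tends to $1$. By (4) and P1, $U^{\nu_L}\ge W\ge U^\mu$ on $\Omega$. By P3, $U^{\nu_L}\ge U^\mu$ everywhere.

For any closed disc $D\supset\Omega$, P1 and P4 give
$$0\le\int(U^{\nu_L}-U^\mu)\,d\mu_D=\int U^{\mu_D}d\nu_L-W(D)\le W(D)(|\nu_L|-1)\to0 .$$
The density of $\mu_D$ is bounded below on $D$, so $U^{\nu_L}\to U^\mu$ in $L^1_{\rm loc}$.

Let $\nu$ be a vague limit point of $\nu_L$. The potential of a continuous, compactly supported function $f$ is continuous and vanishes at infinity. Hence $\int fU^\nu=\int fU^\mu$ for every such $f$, and $\nu=\mu$ by P3. Since the masses also converge, the convergence is weak. ∎

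## APPENDIX C
## PROOF OF PART 2 OF THEOREM 2

The following lemma limits how far DF can carry a message in free space.

*Lemma 3:* Let $\alpha=2$, and suppose that $\Gamma_j\ge1$ for all $j\le j^*$, where $j^*\le N$. Put $\mathcal E=\sum_{l\le j^*}\sum_{i<l}|c_{il}|^2$. Then
$$\max_{j\le j^*}|a_j|\le C\sqrt{(N+1)\mathcal E}.$$

*Proof:* Let $D$ be the maximum, and let $t_i$ be the coordinate of $a_i$ in the direction of a node attaining it. Put $M_l=\max_{i<l}t_i$. For $y\in(0,D)$, apply $\Gamma_j\ge1$ to the first node with $t_j\ge y$. This gives
$$1\le\sum_{l\le j^*:\ M_l<y}\Big(\sum_{i<l}\frac{|c_{il}|}{y-t_i}\Big)^2. \tag{10}$$
Given $\eta>0$, call $y$ *sparse* if every interval $[y-r,y+r]$ contains at most $r/\eta$ of the $t_i$, counted with multiplicity. By the Vitali covering lemma, the points that are not sparse have measure at most $10\eta(N+1)$.

Fix $l$. List the nodes $i<l$ by decreasing $t_i$, and denote their values $|c_{il}|$ by $\beta_1,\beta_2,\dots$. For sparse $y>M_l$, the $m$th node satisfies
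$$y-t_i\ge\max(\eta m,\,y-M_l)\ge\tfrac12(\eta m+y-M_l).$$
The integral of the $l$th term of (10) over sparse $y>M_l$ is therefore at most
$$\frac4\eta\int_0^\infty\Big(\sum_m\frac{\beta_m}{m+u}\Big)^2du\le\frac{4\pi^2}\eta\sum_m\beta_m^2 .$$
Here we used $\frac1{m+u}\le\int_{m-1}^m\frac{dv}{v+u}$ and Hilbert's inequality, which states that the kernel $1/(u+v)$ has norm $\pi$ on $L^2(0,\infty)$. Integrating (10) now gives $D\le10\eta(N+1)+4\pi^2\mathcal E/\eta$. Optimizing $\eta$ proves the lemma. ∎

Suppose that, along some sequence $L\to\infty$, the DF coverage region of $N=(1+o(1))L/W$ relays contains $L\Omega$. Then (4) holds on $L\Omega$, so $\nu_L\to\mu$ by Appendix B-E. Also $\int U^{\nu_L}d\mu\le W|\nu_L|$ by P1. Hence some $x\in L\Omega$ has $U(x)\le1+o(1)$.

Take a DF scheme for this $x$. Let $v_i=(c_{il})_l$, with $v_i=0$ for unused relays, and let $g_i=1/|x-a_i|$. The condition at the destination reads $\|\sum g_iv_i\|\ge1$. If $v$ is the unit vector along this sum, then
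$$\sum_ig_i\big(w_i-\operatorname{Re}\langle v_i,v\rangle\big)\le U(x)-1=o(1).$$
Every term is nonnegative, and each relay has $\|v_i-v\|^2\le2(1-\operatorname{Re}\langle v_i,v\rangle)$. Since $\nu_L\to\mu$, all but $o(N)$ relays have $g_i\ge c/N$. By Markov's inequality, there is $\eta_L\to0$ such that all but $o(N)$ relays satisfy $\|v_i-v\|\le\eta_L$. Call these relays *good*. They are all used by the scheme.

Let $j^*$ be the last good relay in decoding order. The coordinates $l\le j^*$ of $v_{j^*}$ vanish, so each good relay contributes at most $4\eta_L^2$ to $\mathcal E$. The other nodes contribute $o(N)$ in total. Thus $\mathcal E=o(N)$, and by Lemma 3 all good relays lie within $o(L)$ of the source. This forces $\mu=\delta_0$, which is impossible because $\mu$ has finite energy. ∎

## APPENDIX D
## PROOFS OF THEOREMS 3 AND 5

### A. The In-Phase Model with $\alpha<4$

The set $\{U\ge1\}$ is compact. If its area is $\pi r^2$, then P5, (6) and (7) give $r^s/\kappa_\alpha\le N+w_0$. This is the stated upper bound. Theorem 1, applied to the unit disc, gives the matching lower bound.

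### B. The Remaining Upper Bounds

By (4) or (5), the covered points lie in a compact set
$$E=\Big\{x:\sum_iu_i|x-a_i|^{-\sigma}\ge1\Big\},\qquad \sum_iu_i=N+O(1).$$
Here $\sigma=\alpha/2$ for Theorem 3, and $\sigma=\alpha$ for Theorem 5 and Remark 1. Removing the unit discs around the nodes gives
$$|E|\le\pi(N+1)+\sum_iu_i\int_{E\cap\{|x-a_i|>1\}}|x-a_i|^{-\sigma}dx .$$
If $\sigma>2$, each integral is at most $2\pi/(\sigma-2)$, so $|E|=O(N)$.

If $\sigma=2$, each integral is at most $\pi\ln(1+|E|/\pi)$, its value on an annulus of inner radius $1$ and area $|E|$. Using $\ln(1+u)\le\sqrt u$, we first get $|E|=O(N^2)$. Substituting this gives $|E|=O(N\ln N)$, and substituting again gives $|E|\le(1+o(1))\pi N\ln N$.

### C. The Remaining Lower Bounds

Place the relays at consecutive sites on a line, and let every node use all its power on its private layer. This covers every point at distance less than $1$ from a relay. Hence an area $cN$ is achievable in all three models.

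For the logarithmic cases, fix $\eta\in(0,1/4)$, and let
$$Q=\lceil2/\eta\rceil,\qquad m=\lceil\ln N\rceil,\qquad M=\lfloor\sqrt{(1-\eta)N}/m\rfloor .$$
Choose a multiple $D$ of $b$ with $D^2\sim(1-2\eta)\pi m^2\ln N$. Take a square of side $MD$ whose lower left corner is $(b,0)$, and divide it into $M^2$ cells of side $D$. Put a cluster of side $m$ in the lower left corner of each cell, and helpers along the bottom and left edges of all cells. The edges use $O(M^2D)=o(N)$ sites. The deployment is thus connected, and has at most $N$ relays for large $N$.

Each cell contains at least $(1-\eta)m^2$ radiators. If $x$ lies in the square, at distance at least $\eta MD$ from its boundary, then
$$\sum_{\text{radiators }a}|x-a|^{-2}\ge\frac{(1-\eta)m^2}{D^2}\int_{|y|\le\eta MD}\frac{dy}{(|y|+2D)^2}=\frac{1-\eta}{1-2\eta}-o(1). \tag{11}$$
The last step holds because the integral is $2\pi\ln M-O(1)=(1-o(1))\pi\ln N$. These points have total area $(1-o(1))(1-\eta)(1-2\eta)^3\pi N\ln N$.

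In the in-phase model with $\alpha=4$, they are covered by Lemma 2. Under phase fading with $\alpha=2$, let every node use all its power on its private layer. Then (3) holds at every relay, and $\Gamma_{N+1}$ is at least the sum in (11). Letting $\eta\to0$ completes both proofs. ∎

## APPENDIX E
## PROOF OF THEOREM 4

### A. The Lower Bounds

Take any connected lattice deployment and any phases $\theta_i$. Let nodes $0,\dots,N-1$ put half their power on their private layers, and give every relay $c_{i,N+1}=e^{\iota\theta_i}/\sqrt2$. By (3), this scheme covers every $x$ with
$$\Big|\sum_{i\ge1}e^{\iota(\theta_i+k|x-a_i|)}|x-a_i|^{-s}\Big|>\sqrt2. \tag{12}$$

For Part 3, choose $\theta_i=-k|x-a_i|$. When $\alpha<4$, a square block of relays covers a disc of radius $cN^{1/s}$. When $\alpha=4$, use the deployment of (11) with $D$ halved. The line of Appendix D-C handles $\alpha>4$, and also gives the lower bounds in Part 2. The upper bounds in Part 3 follow from (4), as before.

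For Part 1, let $\omega=(TN)^{1/3}$. Since $T\le\sqrt N$, we have $T\le\omega\le\sqrt N$. Place a lattice rectangle of $\lfloor\omega\rfloor$ rows and $\lfloor N/\omega\rfloor$ columns adjacent to the source. Let $e$ be a unit vector at an angle at most $T/\omega$ to the rows. Since $N/\omega=\omega^2/T$, every point $a$ of the rectangle satisfies
$$|a\cdot e|\le C\omega^2,\qquad|a\cdot e^\perp|\le C\omega .$$
Set $\theta_i=k\,a_i\cdot e$. Let $\beta>0$ be a small constant, and let $r\ge\omega^2/\beta$. Consider any $x$ with $r\le|x|\le2r$ whose direction is within $\beta/\omega$ of $e$.

Throughout the rectangle, the angle between $x-a$ and $e$ is at most $C\beta/\omega$. The gradient of $a\mapsto a\cdot e+|x-a|$ is $e-(x-a)/|x-a|$. Its components along $e$ and $e^\perp$ are thus at most $C\beta^2/\omega^2$ and $C\beta/\omega$ in magnitude. So the phases in (12) differ by at most $Ck\beta$, which is at most $1$ for small $\beta$. The left side of (12) is then at least $cNr^{-s}$, and (12) holds for $r=c_1N^{1/s}$ with $c_1$ small.

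The $T$ directions $e$ at angles $\beta t/\omega$, $1\le t\le T$, together cover an area of at least
$$c\,r^2T/\omega\ge c'N^{4/\alpha-1/3}T^{2/3}.$$
The requirement $r\ge\omega^2/\beta$ holds when $T\le c_2N^{3/\alpha-1}$. For the remaining values of $T$, use only $\lfloor c_2N^{3/\alpha-1}\rfloor$ schemes, which loses a constant factor.

### B. An Estimate for Separated Transmitters

We use the Carleson–Sjölin theorem in Hörmander's form [14]. Let $\chi(x,y)$ be smooth and compactly supported in $\mathbb R^2\times\mathbb R$. Let $\phi$ be real and smooth near its support, with $\det(\partial_y\nabla_x\phi,\partial_y^2\nabla_x\phi)\ne0$ there. If $u>4$ and $3/u+1/v=1$, then for $\lambda>0$,
$$\Big\|\int e^{\iota\lambda\phi(\cdot,y)}\chi(\cdot,y)f(y)\,dy\Big\|_{L^u(\mathbb R^2)}\le C\lambda^{-2/u}\|f\|_{L^v(\mathbb R)}. \tag{13}$$

Choose a smooth $\psi:\mathbb R\to[0,1]$, supported in $[1/2,2]$, with $\sum_\rho\psi(t/\rho)=1$ for $t\ge1$. Here and below, $\rho$ runs over $1,2,4,\dots$. Put
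$$H_\rho(x)=e^{\iota k|x|}|x|^{-s}\psi(|x|/\rho),\qquad (\mathcal H_\rho z)(x)=\sum_iz_iH_\rho(x-a_i).$$

*Lemma 4:* Let $4/3<q<\infty$ and $1/p=1-1/(3q)$. Uniformly over $\delta$-separated deployments,
$$\|\mathcal H_\rho z\|_q\le C\rho^{2/q-s}\|z\|_{\ell^p},\qquad\|\mathcal H_\rho z\|_2\le C\rho^{3/2-s}\|z\|_{\ell^2}.$$

*Proof:* Primes on $p$ and $q$ denote conjugate exponents, so $p'=3q>4$, $3/p'+1/q'=1$ and $p'\ge q'$. Let $F(x)=e^{\iota k|x|}A(x/\rho)$, where $A$ is a fixed smooth function supported in $\{1/2\le|x|\le2\}$. We first show that
$$\|F*f\|_{p'}\le C\rho^{2/q}\|f\|_{q'},\qquad\|F*f\|_2\le C\rho^{3/2}\|f\|_2. \tag{14}$$
By a partition of unity and rotations, we may assume that $|x_2|\ge1/4$ on the support of $A$.

Consider $Sf(x)=\int e^{\iota k\rho|x-y|}A(x-y)f(y)\,dy$, first with $f$ supported in a unit square. Freeze $y_2$, and take $\phi(x,y_1)=|x-y|$. Then $\nabla_x\phi=(\cos\vartheta,\sin\vartheta)$, where $\partial_{y_1}\vartheta=(x_2-y_2)/|x-y|^2\ne0$. The determinant required in (13) is $(\partial_{y_1}\vartheta)^3\ne0$.

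Apply (13), whose constant is uniform in $y_2$ and in the square by translation invariance. Integrating in $y_2$ with the inequalities of Minkowski and Hölder gives $\|Sf\|_{p'}\le C\rho^{-2/p'}\|f\|_{q'}$. The images of different unit squares have supports of bounded overlap, and $p'\ge q'$, so this extends to all $f$. Rescaling by $\rho$ multiplies the norm by $\rho^{2+2/p'-2/q'}$, which gives the first bound in (14).

For the second bound, write $\widehat F(\xi)=\rho^2\int e^{\iota\rho(k|x|-\xi\cdot x)}A(x)\,dx$. The second $x_1$-derivative of the phase is $kx_2^2/|x|^3\ge c$. Van der Corput's lemma gives $|\widehat F|\le C\rho^{3/2}$, and Plancherel's theorem completes (14).

Now $\rho^sH_\rho$ and its derivatives of order at most two are combinations, with bounded coefficients, of finitely many kernels of the form $F$. Sobolev's inequality on the disjoint discs of radius $\delta/2$ around the nodes gives, for $u\in\{2,p'\}$,
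$$\sum_i|H_\rho*f(a_i)|^u\le C\sum_{|\beta|\le2}\|\partial^\beta H_\rho*f\|_u^u .$$
The lemma follows from (14) by duality, since $H_\rho$ is even. ∎

### C. The Upper Bounds

Let $K^{(1)},\dots,K^{(T)}$ be the matrices of Lemma 1 for the $T$ schemes. Take independent vectors $z^{(t)}\sim\mathcal{CN}(0,K^{(t)})$, and let $z=\sum_tz^{(t)}$. Define
$$\sigma_{\rho,t}(x)^2=\mathbb E|\mathcal H_\rho z^{(t)}(x)|^2,\qquad\sigma_\rho(x)^2=\mathbb E|\mathcal H_\rho z(x)|^2=\sum_t\sigma_{\rho,t}(x)^2 .$$
Suppose that scheme $t$ covers $x$, and that $x$ is at distance at least $1$ from all nodes. Lemma 1 and the triangle inequality give $\sum_\rho\sigma_{\rho,t}(x)\ge1$. Also $\sigma_{\rho,t}\le(N+w_0)(\rho/2)^{-s}$, so the terms with $\rho>\rho_0:=CN^{1/s}$ sum to at most $1/2$. Hence $\sum_{\rho\le\rho_0}\sigma_\rho(x)\ge1/2$. For any $q\ge1$, the covered area is therefore at most
$$\pi(N+1)+2^q\Big(\sum_{\rho\le\rho_0}\|\sigma_\rho\|_q\Big)^q. \tag{15}$$

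If $\alpha<3$, choose $q\in(4/3,2/s)$. Then $q\ge p$ and $q/p=q-1/3$. Each $z_i$ is Gaussian with variance at most $Tw_i^2$, so
$$\mathbb E\|z\|_{\ell^p}^q\le(N+1)^{q/p-1}\sum_i\mathbb E|z_i|^q\le CN^{q-1/3}T^{q/2}.$$
Since $\mathcal H_\rho z(x)$ is also Gaussian, Lemma 4 gives
$$\|\sigma_\rho\|_q^q\le C\,\mathbb E\|\mathcal H_\rho z\|_q^q\le C\rho^{2-sq}N^{q-1/3}T^{q/2}.$$
The exponent $2-sq$ is positive, so these bounds grow geometrically up to $\rho_0$. Thus (15) is at most $CN^{2/s-1/3}T^{q/2}$. Taking $q$ close to $4/3$ proves Part 1.

If $\alpha\ge3$ and $T=1$, take $q=2$. Lemma 4 gives $\|\sigma_\rho\|_2\le C\rho^{3/2-s}\sqrt N$. For $\alpha>3$ these bounds are summable, so (15) is $O(N)$. For $\alpha=3$ there are $O(\ln N)$ terms, so (15) is $O(N\ln^2N)$. This proves Part 2. ∎
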